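\documentclass[12pt,a4paper,twoside,leqno]{amsart}
\usepackage[a4paper,top=3cm,bottom=3cm,left=2.8cm,right=2.8cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}

\title{Counting hyperelliptic odd coverings with two conics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of a theorem of Moschetti and Pirola: on a general hyperelliptic curve of genus $g$, the least degree of a hyperelliptic odd covering is $4g$, and there are $\binom{3g}{g-1}2^{2g}$ coverings of this degree. Partial fractions turn the problem into $2g$ explicit quadratic equations. When three Weierstrass points collide, these become the equations for genus $g-1$ together with two plane conics, whose four common points we write down. The proof uses neither Hurwitz spaces nor deformation theory.
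\end{abstract}
\maketitle

\section{Introduction}
A covering of $\bP^1$ by a compact Riemann surface is called \emph{odd} when all its ramification indices are odd. Such a covering has monodromy in the alternating group and determines a theta characteristic on its source; see Serre \cite{Serre} and Fried \cite{Fried}. Odd coverings of a general curve were constructed by Magaard and V\"olklein \cite{MV}. Those of minimal degree were counted in \cite{FMNP} by degenerating to a curve with elliptic tails, and Lian \cite{Lian} treated more general ramification conditions. Artebani and Pirola \cite{AP} introduced another method, in which one looks for meromorphic sections of a theta characteristic whose square is exact.

Moschetti and Pirola \cite{MP} applied this method to the following class. Let $C$ be a curve of genus $g\geq1$ with a double covering $\pi:C\to\bP^1$. Denote by $\sigma$ the involution of $\pi$, and by $W$ the sum of its $2g+2$ fixed points, the Weierstrass points.

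\begin{definition}
A \emph{hyperelliptic odd covering} is an odd covering $h:C\to\bP^1$ such that $h\circ\sigma=-h$ and whose set of poles is the set of Weierstrass points.
\end{definition}

We count these coverings up to automorphisms of the target. An automorphism relating two of them fixes $\infty$ and commutes with $z\mapsto -z$, so this means up to a non-zero scalar.

The polar divisor of a hyperelliptic odd covering of degree $4g$ is $2F+W$, where $F$ is effective, of degree $g-1$ and supported on $W$. From now on $F$ denotes a divisor with these three properties. Let $\omega$ be a holomorphic form with divisor $2F$, and let $V$ be the space of anti-invariant functions in $H^0(C,\cO_C(2F+W))$. Following \cite{MP}, we consider the equation
\begin{equation}\label{star}
dh=f^2\omega,\qquad f,h\in V\setminus\{0\}, \tag{$\star$}
\end{equation}
and we write $\cH_C(F)$ for the set of its solutions $h$ up to scalars. Let $H_g$ be the moduli space of hyperelliptic curves, and let $\Phi$ be the map sending a hyperelliptic odd covering of degree $4g$ to its source. Our purpose is to reprove the main result of \cite{MP}, namely its Theorem 1.3 together with the minimality of the degree.

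\begin{theorem}[Moschetti--Pirola]\label{thm:main}
Let $C$ be general in $H_g$. Then $C$ has no hyperelliptic odd covering of degree less than $4g$. For every $F$, the set $\cH_C(F)$ has $2^{2g}$ elements, and these are exactly the hyperelliptic odd coverings with polar divisor $2F+W$. The number of hyperelliptic odd coverings of degree $4g$ on $C$ is therefore
\[
\deg\Phi=\binom{3g}{g-1}2^{2g}.
\]
\end{theorem}

It is shown in \cite{MP} that the periods of $f^2\omega$ cut out $\cH_C(F)$ by $2g$ quadrics in $\bP(V)=\bP^{2g}$, so that $2^{2g}$ is the B\'ezout number. The difficulty is to prove that the quadrics meet transversally and that no solution has smaller poles than prescribed. In \cite{MP} this is done by a dimension count on Hurwitz spaces, generic smoothness of $\Phi$, and a comparison of the deformations of a covering with those of a solution of \eqref{star}. Lian and Moschetti \cite{LM} found a shorter proof, of a more general theorem on cyclic coverings. They work on the quotient line and replace the periods by Segre and Veronese maps. For the two difficult points they too use a dimension count and generic smoothness on Hurwitz spaces.

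We settle both points at once by solving the equations in a limit. The quadrics have a closed form in terms of the branch points of $\pi$ (Proposition \ref{prop:quadrics}). If three suitable branch points are placed at $0,t,-t$ and $t$ tends to $0$, two of the quadrics become conics in three of the variables, and the others become the quadrics for genus $g-1$. The conics meet in four explicit points, so the count is multiplied by $4$ at each step. Beyond divisors on curves and the dimension of varieties, the argument needs only B\'ezout's theorem and the completeness of projective space.

The residue coordinates on $V$ and the comparison of leading coefficients in \eqref{star} come from \cite[Section 2]{MP}, where they give one of the quadrics. Computing on the quotient line is the starting point of \cite{LM}. Our collision splits off an elliptic curve, an idea used for odd coverings in \cite{FMNP}, although we never need the limit curve or a covering of it. The quadrics are shaped like Gaudin Hamiltonians, and letting marked points collide is a standard way to produce solutions in that theory \cite{RV}.

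\subsection*{Plan of the paper.}
The quadrics are computed in Section \ref{sec:quadrics}, and Theorem \ref{thm:main} is proved in Section \ref{sec:count}. Section \ref{sec:branch} is a complement on which the proof does not depend. It recovers the description of the branch locus in \cite[Proposition 3.1]{MP}, part of which is built into the formulation of the theorem in \cite{LM}.

\subsection*{Notation.}
The ground field is $\bC$, and \emph{general} means outside a proper Zariski closed subset. As in \cite{MP}, the degree of $\Phi$ is the number of coverings of a fixed general curve. In particular, for $g=1$ we do not identify coverings that differ by a translation of $C$.

\section{Explicit quadrics for hyperelliptic odd coverings}\label{sec:quadrics}
In this section $C$ is any hyperelliptic curve. Recall that $\sigma^*\omega=-\omega$, that the invariant meromorphic forms on $C$ are the pull-backs of rational forms on $\bP^1$, and that $(\pi^*\eta)=\pi^*(\eta)+W$. We first check that \eqref{star} detects all the coverings we are concerned with, including any of degree less than $4g$.

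\begin{lemma}\label{lem:all}
Every hyperelliptic odd covering $h$ of degree at most $4g$ belongs to $\cH_C(F)$ for some $F$.
\end{lemma}
\begin{proof}
The polar divisor of $h$ is $2F_0+W$, with $F_0$ effective, supported on $W$ and of degree at most $g-1$. The zeros of $dh$ lie outside $W$, have even order and are exchanged in pairs by $\sigma$. Hence
\[
(dh)=2\pi^*R-2F_0-2W
\]
for an effective divisor $R$ on $\bP^1$. Put $k=2g-\deg R$. Taking degrees gives $2k=g-1-\deg F_0\geq0$. Choose a Weierstrass point $P$ and set $F=F_0+2kP$. Then $\deg F=g-1$ and $h\in V$.

The divisor $R+k\,\pi(P)-\pi_*W$ has degree $-2$, so it is the divisor of a rational form $\eta$ on $\bP^1$. The anti-invariant function $f=\pi^*\eta/\omega$ has divisor $\pi^*R+2kP-W-2F$. Thus $f\in V$ and $(f^2\omega)=(dh)$, and \eqref{star} holds after rescaling $f$.
\end{proof}

Now fix $F$. Some Weierstrass point is not in its support, and we put this point at infinity. We can then write
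\[
C:\ y^2=\prod_{i=0}^{2g}(x-e_i),\qquad F=\sum_{i=0}^{2g}n_iP_i,\qquad \omega=\prod_{i=0}^{2g}(x-e_i)^{n_i}\,\frac{dx}{y},
\]
where $P_i=(e_i,0)$. Set $d_i=2n_i+1$.

A function $f$ lies in $V$ exactly when $f\omega$ is the pull-back of a form with at most simple poles at $e_0,\dots,e_{2g},\infty$ and no other poles. This means that
\[
f\omega=\beta\,dx,\qquad \beta=\sum_{i=0}^{2g}\frac{b_i}{x-e_i},
\]
and we use $b=(b_0,\dots,b_{2g})$ as coordinates on $V$. The polar divisor of $f$ is the whole of $2F+W$ if and only if all $2g+2$ residues of $\beta\,dx$ are non-zero, that is,
\begin{equation}\label{eq:nonzero}
b_0b_1\cdots b_{2g}\,(b_0+\dots+b_{2g})\neq0.
\end{equation}
Define the quadratic forms
\begin{equation}\label{eq:quadrics}
q_{ij}=2b_ib_j+(2-d_j)\frac{b_i^2}{d_i}+(2-d_i)\frac{b_j^2}{d_j},\qquad
Q_i=\sum_{j\neq i}\frac{q_{ij}}{e_i-e_j}.
\end{equation}
Since $q_{ij}=q_{ji}$, we have $Q_0+\dots+Q_{2g}=0$. So any $2g$ of the $Q_i$ define the same locus $\Theta\subset\bP^{2g}$.

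\begin{proposition}\label{prop:quadrics}
Equation \eqref{star} gives a bijection $[f]\mapsto[h]$ from $\Theta$ to $\cH_C(F)$. At a point of $\Theta$ satisfying \eqref{eq:nonzero}, the function $h$ is a hyperelliptic odd covering with polar divisor $2F+W$.
\end{proposition}
\begin{proof}
Let $\rho=dx/\omega$, so that $\rho^2=\prod(x-e_j)^{2-d_j}$. Write $f=\rho\beta$ and $h=-2\rho\alpha$, with $\alpha=\sum a_i/(x-e_i)$. After division by $\rho\,dx$, equation \eqref{star} reads
\[
\beta^2+2\alpha'+\alpha\sum_j\frac{2-d_j}{x-e_j}=0.
\]
The left side is a rational function that vanishes at infinity and is regular away from the $e_i$. So it is zero if and only if its polar part at every $e_i$ is zero. This polar part is
\[
\frac{b_i^2-d_ia_i}{(x-e_i)^2}+\frac1{x-e_i}\sum_{j\neq i}\frac{2b_ib_j+(2-d_j)a_i+(2-d_i)a_j}{e_i-e_j}.
\]
Hence \eqref{star} is equivalent to $a_i=b_i^2/d_i$ and $Q_i(b)=0$ for all $i$. As $h$ determines $f$ up to sign, we obtain the bijection.

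If \eqref{eq:nonzero} holds, then $dh=f^2\omega$ has polar divisor $2F+2W$, so $h$ has polar divisor $2F+W$. The order of $dh$ is even at every point, so all ramification indices of $h$ are odd.
\end{proof}

\begin{remark}
Since $2g$ quadrics in $\bP^{2g}$ always meet, \eqref{star} has a solution on every curve, as proved in \cite{MP}. Condition \eqref{eq:nonzero} can fail on special curves. On $y^2=x^3-1$, the function $h=1/y$ solves \eqref{star} with $f=\sqrt{-3/2}\;x/y$, and it has no pole at infinity.
\end{remark}

\section{The number of coverings of minimal degree}\label{sec:count}
In this section we count the points of $\Theta$ by induction on $g$. The property carried through the induction is the following.

\begin{definition}
A system of $r$ quadratic forms in $r+1$ variables is \emph{good} if it has exactly $2^r$ distinct zeros in $\bP^r$, and at each of them every coordinate and the sum of the coordinates are non-zero.
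\end{definition}

\begin{lemma}\label{lem:open}
Being good is a Zariski open condition on the coefficients of the system.
\end{lemma}
\begin{proof}
By B\'ezout's theorem, if $r$ quadrics in $\bP^r$ have finitely many common zeros, then the multiplicities of these zeros add up to $2^r$. A zero has multiplicity one exactly when the Jacobian matrix has rank $r$ there \cite[Sections 8.2 and 8.4]{Fulton}, and a zero with this rank is always isolated. So there are exactly $2^r$ zeros if and only if the rank is $r$ at every zero.

A system therefore fails to be good if and only if it has a zero at which the rank drops, or a coordinate vanishes, or the sum of the coordinates vanishes. The pairs formed by a system and such a zero make up a closed set. Its projection to the space of systems is closed because $\bP^r$ is complete.
\end{proof}

\subsection{Two conics.}
One computation provides both the start of the induction and the inductive step.

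\begin{lemma}\label{lem:conics}
Let $d_0=d$ be a positive odd integer and let $d_1=d_2=1$. Then
\[
K_1=q_{01}+\tfrac12q_{12},\qquad K_2=q_{02}+\tfrac12q_{12}
\]
form a good system in the variables $b_0,b_1,b_2$. Their common zeros satisfy
\begin{equation}\label{eq:merge}
\frac{b_0^2}{d}+b_1^2+b_2^2=\frac{s^2}{d-2},\qquad\text{where } s=b_0+b_1+b_2.
\end{equation}
\end{lemma}
\begin{proof}
We have $q_{12}=(b_1+b_2)^2$ and $q_{0i}=2b_0b_i+b_0^2/d+(2-d)b_i^2$ for $i=1,2$. Hence
\begin{align*}
K_1+K_2&=s^2-(d-2)\bigl(b_0^2/d+b_1^2+b_2^2\bigr),\\
K_1-K_2&=(b_1-b_2)\bigl(2b_0-(d-2)(b_1+b_2)\bigr),
\end{align*}
and the first line gives \eqref{eq:merge}. Put $b_1=w+z$, $b_2=w-z$ and $\kappa=d(d-2)$. The two equations become
\[
(b_0+dw)^2=\kappa\,(2w^2+z^2),\qquad z\,\bigl(b_0-(d-2)w\bigr)=0.
\]
If $w=0$ they force $b_0=z=0$. So we take $w=1$, and the solutions are
\[
(b_0,z)=\bigl(-d\pm\sqrt{2\kappa},\ 0\bigr),\qquad
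(b_0,z)=\bigl(d-2,\ \pm\sqrt{2(\kappa+2)/\kappa}\,\bigr).
\]
Since $\kappa$ is odd, each radicand is twice a quotient of odd integers, so neither square root lies in $\bQ$. The four solutions are therefore distinct. At each of them, each of the numbers $b_0$, $b_1=1+z$, $b_2=1-z$ and $s=b_0+2$ is either an odd integer or not rational, and so is non-zero.
\end{proof}

\subsection{Collision of three Weierstrass points.}

\begin{proposition}\label{prop:good}
Let $g\geq1$, and let $n_0,\dots,n_{2g}$ be non-negative integers with sum $g-1$. There are distinct $e_0,\dots,e_{2g}\in\bC$ for which the system $Q_1,\dots,Q_{2g}$ is good.
\end{proposition}
\begin{proof}
The statement concerns only $\Theta$, so we may permute the indices. At least $g+2$ of the $n_i$ are zero. We can thus assume that $n_0$ is the largest and that $n_1=n_2=0$. Write $d=d_0$. If $g=1$, take $(e_0,e_1,e_2)=(0,1,-1)$. Then $Q_1=K_1$ and $Q_2=-K_2$, and Lemma \ref{lem:conics} applies.

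Let $g\geq2$, so that $n_0\geq1$. Apply the inductive hypothesis to the $2g-1$ integers $n_0-1,n_3,\dots,n_{2g}$. It gives distinct points $e_0,e_3,\dots,e_{2g}$ and a good system $\widetilde Q_3,\dots,\widetilde Q_{2g}$, whose variables we call $s,b_3,\dots,b_{2g}$. After a translation, $e_0=0$. Now put $e_1=t$ and $e_2=-t$, and consider the system
\[
\Sigma_t=(tQ_1,\,-tQ_2,\,Q_3,\dots,Q_{2g}).
\]
By \eqref{eq:quadrics}, its coefficients are rational functions of $t$ that are regular at $t=0$. By Lemma \ref{lem:open} it is enough to show that $\Sigma_0$ is good, since $\Sigma_t$ is then good for small $t\neq0$.

The first two forms of $\Sigma_0$ are $K_1$ and $K_2$. The others are
\begin{equation}\label{eq:limit}
\frac{q_{i0}+q_{i1}+q_{i2}}{e_i}+\sum_{j\geq3,\ j\neq i}\frac{q_{ij}}{e_i-e_j},\qquad i\geq3.
\end{equation}
Set $s=b_0+b_1+b_2$. Where $K_1=K_2=0$, relation \eqref{eq:merge} gives
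\[
q_{i0}+q_{i1}+q_{i2}=2b_is+\bigl(2-(d-2)\bigr)\frac{b_i^2}{d_i}+(2-d_i)\frac{s^2}{d-2}.
\]
This is $q_{i0}$ with $b_0$ replaced by $s$ and $n_0$ by $n_0-1$, so there \eqref{eq:limit} equals $\widetilde Q_i$. The zeros of $\Sigma_0$ are thus the solutions of
\[
K_1=K_2=0,\qquad \widetilde Q_i(b_0+b_1+b_2,\,b_3,\dots,b_{2g})=0\quad(i\geq3).
\]

By Lemma \ref{lem:conics}, the equations $K_1=K_2=0$ define four lines through the origin of $\bC^3$, and $s$ is a coordinate on each. In particular $s=0$ forces $b_0=b_1=b_2=0$. So $[b]\mapsto[s:b_3:\dots:b_{2g}]$ is a well-defined map from the zeros of $\Sigma_0$ to the $4^{g-1}$ zeros of the $\widetilde Q_i$. At each of the latter $s\neq0$, so each has exactly four preimages, one for each line. This gives $4^g$ zeros. At all of them $b_0,b_1,b_2$ are non-zero by Lemma \ref{lem:conics}, while $b_3,\dots,b_{2g}$ and the sum $s+b_3+\dots+b_{2g}$ are non-zero by induction. Hence $\Sigma_0$ is good.
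\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
An affine change of $x$ only rescales the $Q_i$, so we may normalise $e_0=0$ and $e_1=1$. The normalised tuples of distinct points form a dense open set $M\subset\bC^{2g-1}$. It parametrises hyperelliptic curves with ordered Weierstrass points, and $M\to H_g$ is finite and surjective. By Lemma \ref{lem:open} and Proposition \ref{prop:good}, for each of the finitely many vectors $(n_i)$ the system $Q_1,\dots,Q_{2g}$ is good outside a proper closed subset of $M$. Take $C$ outside the images of these subsets.

By Proposition \ref{prop:quadrics}, for every $F$ the set $\cH_C(F)$ consists of $2^{2g}$ hyperelliptic odd coverings, all with polar divisor $2F+W$ and hence of degree $4g$. In particular these sets are disjoint. By Lemma \ref{lem:all}, there is no other hyperelliptic odd covering of degree at most $4g$. Finally, the number of effective divisors $F$ of degree $g-1$ supported on $2g+2$ points is $\binom{3g}{g-1}$.
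\end{proof}

\section{The branch locus on a general curve}\label{sec:branch}
The count did not require knowing how the coverings ramify away from $\infty$. For completeness we determine this now. The argument is an infinitesimal form of the parameter count in \cite[Proposition 3.1]{MP}.

\begin{proposition}
Let $C$ be general in $H_g$, and let $h$ be a hyperelliptic odd covering of degree $4g$. Outside $W$ it has exactly $4g$ ramification points. They have index $3$, and their images are distinct and non-zero.
\end{proposition}
\begin{proof}
Fix $(n_i)$. Let $X$ be the set of pairs $(e,b)$ where $e\in M$ gives a good system and $b\in\bC^{2g+1}\setminus\{0\}$ is a zero of that system. By the Jacobian condition in the proof of Lemma \ref{lem:open}, $X$ is smooth of pure dimension $2g$. By \eqref{eq:nonzero}, the function $\beta$ has $2g$ zeros $r_1,\dots,r_{2g}$ in $\bC\setminus\{e_0,\dots,e_{2g}\}$, listed with multiplicity. Since $dh=\rho\beta^2dx$, the statement holds whenever the $2g$ numbers $h^2(r_j)$ are distinct and non-zero. The locus $Z\subset X$ where this fails is Zariski closed and invariant under scaling of $b$. It suffices to prove that $Z$ has empty interior, for then its image in $M$ has dimension at most $2g-2$.

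Suppose that $Z$ contains a ball. Passing to a smaller ball and choosing branches of $y$, we may assume that the $r_j$ vary holomorphically with constant multiplicities. One fixed relation $h(r_j)=0$, or $h(r_j)=\pm h(r_k)$ with $j\neq k$, then holds on the whole ball. So some non-zero tangent vector $(\dot e,\dot b)$ to $X$ annihilates all $2g$ functions $h(r_j)$. Denote by a dot the derivative along this vector with $x$ fixed, and let $v=\dot h/h'$. This is a rational function of $x$, regular away from the $r_j$, the $e_i$ and $\infty$.

Near $r=r_j$ or $r=e_i$ we have $h=c+(x-r)^m u(x)$, with $m\neq0$ fixed, $u$ a holomorphic unit and $\dot c=0$; at $e_i$ we take $c=0$ and $m=-d_i/2$. Hence $v$ is regular at $r$, and $v(r)=-\dot r$. At infinity $h$ is $x^{1/2}$ times a unit, so $v=O(x)$. Thus $v$ is a polynomial of degree at most one. It vanishes at the fixed points $e_0=0$ and $e_1=1$, so $v=0$. It follows that $\dot e=0$ and $\dot h=0$. Then $\dot a_i=2b_i\dot b_i/d_i=0$ for all $i$, and so $\dot b=0$, a contradiction.
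\end{proof}

\end{document}
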